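\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\bf \Large Polyharmonic Functions and Quadrature Identities in the Variable Coefficient Hele-Shaw Problem}

\vspace{5mm}

Abstract

\end{center}

\begin{quote}
Loutsenko showed that, in the media attached to the dihedral Calogero-Moser systems, every polynomial conformal image of a disc is a quadrature domain and can be grown by one multipole source. We give a short proof. A solution of the pressure equation, pulled back to the disc and multiplied by the Jacobian, is polyharmonic, so the quadrature identity is a case of Pizzetti's mean value formula. The argument treats all dihedral media at once and gives the top coefficient of the source in closed form.
\end{quote}

\section{Introduction}

Polynomial conformal maps provide the best known exact solutions of the Hele-Shaw problem. The domains they describe are quadrature domains: the integral of a harmonic function is determined by finitely many of its derivatives at one point. Loutsenko \cite[Section 8]{L} found that the same domains have this property for a family of equations with variable coefficients, related to the dihedral Calogero-Moser systems.

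His proof, and the later version by Loutsenko and Yermolayeva \cite{LY} (see also the review \cite{LY2}), are the only ones known to us. They construct an operator intertwining the equation with the Laplacian, which in the dihedral case is a Wronskian. They then need every solution to lie in its range. A residue calculation gives an overdetermined linear system for the source, and this system has to be shown compatible. The details are written for a medium varying in one direction, and the general case is stated by analogy. Lundberg \cite{Lu} obtained a similar result for a different family of media by means of the Schwarz potential.

We obtain the identity directly from the fact that solutions are polyharmonic. No Wronskian, completeness theorem or compatibility argument is needed.

The ingredients are not new. The operator $x^{-1}\partial_x$, and the link between singular equations of this kind and polyharmonic functions, belong to Weinstein's axially symmetric potential theory \cite{W1}, \cite{W2}. Berest's formula for Calogero-Moser eigenfunctions (see \cite{CFV}) expresses a related finiteness property. We use the classical expansion of Almansi \cite{A} and the mean value formula of Pizzetti \cite{P}; the latter type of formula was connected by Aberra with the Schwarz potential of a torus, as reported in \cite{Lu}. The removal of mixed derivatives is noted in \cite{L}. The factorization (\ref{factor}) and the test solutions of Section 5 appear, for one direction, in \cite{L}, \cite{LY}. What is new, to our knowledge, is the reduction of Loutsenko's theorem to Pizzetti's formula. The facts just listed are proved below where we need them.

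Section 2 states the theorem. Polyharmonicity is established in Section 3, and the quadrature identity is deduced in Section 4. Section 5 deals with uniqueness and the order of the source, and Section 6 translates the result into the language of flows. Section 7 concludes.

\section{Dihedral Media and Their Quadrature Domains}

Let $z$ be the coordinate in the physical plane and $dA$ the area element. Fix integers $m\ge1$ and $n,l\ge0$ with $n+l\ge1$, and put
$$
u=z^m=x+iy,\qquad \psi=x^ny^l,\qquad \kappa=\psi^{-2},\qquad N=m(n+l).
$$
Up to a constant factor, $\kappa$ is the permeability $(z^m+\bar z^m)^{-2n}(z^m-\bar z^m)^{-2l}$ of \cite{L}, where $n>l$ is assumed. The porosity equals one. The zero set $\Sigma$ of $\psi$ is a finite union of lines through the origin, the mirrors.

By a {\it solution} in a domain $\Omega$ we mean a function $\phi\in C^\infty(\Omega)$ that satisfies
\begin{equation}
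\nabla\cdot(\kappa\nabla\phi)=0 \label{pde}
\end{equation}
in $\Omega\setminus\Sigma$. Thus $\Omega$ is allowed to cross the mirrors.

\medskip

\noindent{\bf Theorem} (Loutsenko). {\it Let $p(w)=z_1+a_1w+\dots+a_sw^s$ be injective in the unit disc $\mathbb D$, with $z_1\notin\Sigma$. Put
$$
\Omega=p(\mathbb D),\qquad d=s(N+1)-1 .
$$
There is exactly one operator of the form
\begin{equation}
\hat Q=Q_0+\sum_{j=1}^{d}\left(Q_j\partial_z^j+\bar Q_j\partial_{\bar z}^j\right),\qquad Q_0\in\mathbb R,\quad Q_j\in\mathbb C, \label{Q}
\end{equation}
such that every integrable solution in $\Omega$ satisfies
\begin{equation}
\int_\Omega\phi\,dA=\pi\,\hat Q[\phi](z_1). \label{identity}
\end{equation}
For fixed $z_1$, the $Q_j$ are polynomials in the $a_k,\bar a_k$. Moreover, $\pi Q_0$ is the area of $\Omega$, and $Q_d\ne0$ if $a_s\neq0$.}

\medskip

The condition $z_1\notin\Sigma$ is implicit in \cite{L} and cannot be dropped. For $m=n=1$, $l=0$, the solution $|z|^2$ has a positive integral, although every operator (\ref{Q}) annihilates it at the origin.

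\section{Polyharmonicity of Solutions}

Equation (\ref{pde}) is conformally invariant, and $u$ is a local conformal coordinate away from the origin. In this coordinate the equation becomes
\begin{equation}
L_{n,l}\,\phi=0,\qquad L_{n,l}=\partial_x^2+\partial_y^2-\frac{2n}{x}\partial_x-\frac{2l}{y}\partial_y . \label{L}
\end{equation}
The operators $D_x=x^{-1}\partial_x$ and $E_{x,n}=x\partial_x-(2n-1)$ satisfy
\begin{equation}
E_{x,n}D_x=\partial_x^2-\frac{2n}{x}\partial_x,\qquad D_xE_{x,n}=\partial_x^2-\frac{2(n-1)}{x}\partial_x . \label{factor}
\end{equation}
Both commute with the part of $L_{n,l}$ that involves $y$, so
\begin{equation}
L_{n-1,l}\,D_x=D_x\,L_{n,l},\qquad L_{n,l}\,E_{x,n}=E_{x,n}\,L_{n-1,l}. \label{shift}
\end{equation}
Hence, acting on solutions, $D_x$ lowers $n$ by one and $E_{x,n}$ raises it from $n-1$ to $n$. The operators $D_y$ and $E_{y,l}$ do the same to $l$.

\medskip

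\noindent{\bf Lemma.} {\it Let $n,l\ge0$. On a disc in the $u$-plane where $xy\ne0$, every smooth real solution of (\ref{L}) has the form}
\begin{equation}
\phi={\rm Re}\sum_{k=0}^{n+l}\bar u^kf_k(u),\qquad f_k\ \mbox{holomorphic}. \label{almansi}
\end{equation}

\noindent{\it Proof.} We use induction on $n+l$. If $n+l=0$, then $\phi$ is harmonic. Otherwise write (\ref{L}) as
$$
4\,\partial_u\partial_{\bar u}\phi=2n\,D_x\phi+2l\,D_y\phi .
$$
Each term present on the right is a solution with $n+l$ lowered by one. So the right side equals ${\rm Re}\sum_{k<n+l}\bar u^kg_k(u)$ with holomorphic $g_k$. Choose $f_{k+1}$ with $4(k+1)f_{k+1}'=g_k$. Then $\phi-{\rm Re}\sum_{k=1}^{n+l}\bar u^kf_k$ is harmonic, and so equals ${\rm Re}\,f_0$ for a holomorphic $f_0$. $\square$

\section{Construction of the Quadrature Identity}

It suffices to prove (\ref{identity}) for real $\phi$. Put
$$
F(w)=\phi(p(w))\,|p'(w)|^2,\qquad\mbox{so that}\qquad \int_\Omega\phi\,dA=\int_{\mathbb D}F\,dA .
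$$
Near any $w$ for which $u=p(w)^m$ lies off the coordinate axes, (\ref{almansi}) gives
$$
F={\rm Re}\sum_{k=0}^{n+l}\overline{p^{mk}p'}\;\cdot\;p'f_k(p^m).
$$
In each term the second factor is holomorphic. The first is a polynomial in $\bar w$ of degree at most $sN+s-1=d$. Hence $\partial_{\bar w}^{\,d+1}$ annihilates the sum, and
\begin{equation}
\Delta_w^{d+1}F=0 . \label{poly}
\end{equation}
Such points $w$ are dense and $F$ is smooth, so (\ref{poly}) holds throughout $\mathbb D$.

We now apply Pizzetti's formula, whose proof takes a few lines. The average $M$ of $F$ over rotations is smooth and radial, satisfies (\ref{poly}), and has $\Delta^jM(0)=\Delta^jF(0)$ for all $j$. A radial harmonic function in $\mathbb D$ is constant, and $\Delta|w|^{2j}=4j^2|w|^{2j-2}$. Induction on $d$ therefore gives $M=\sum_{j=0}^dc_j|w|^{2j}$, and then $c_j=\partial_w^j\partial_{\bar w}^jF(0)/(j!)^2$. Integrating over $\mathbb D$, we obtain
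\begin{equation}
\frac1\pi\int_\Omega\phi\,dA=\sum_{j=0}^{d}\frac{\partial_w^j\partial_{\bar w}^j\left[\phi(p(w))\,|p'(w)|^2\right]_{w=0}}{j!\,(j+1)!}. \label{pizzetti}
\end{equation}

This is already a quadrature identity, and it remains to put it in the form (\ref{Q}). By the chain rule, its right side is a linear combination of the values $\partial_z^\mu\partial_{\bar z}^\nu\phi(z_1)$ with $0\le\mu,\nu\le d$. The coefficients are polynomials in the $a_k,\bar a_k$. Near $z_1$, equation (\ref{pde}) reads
\begin{equation}
\phi_{z\bar z}=\frac{\psi_{\bar z}}{\psi}\,\phi_z+\frac{\psi_z}{\psi}\,\phi_{\bar z}. \label{mixed}
\end{equation}
For $\mu,\nu\ge1$, apply $\partial_z^{\mu-1}\partial_{\bar z}^{\nu-1}$ to (\ref{mixed}). This expresses $\partial_z^\mu\partial_{\bar z}^\nu\phi$ through derivatives of smaller total order, in which neither index has increased. After finitely many such substitutions, only $\phi(z_1)$ and pure derivatives of order at most $d$ remain.

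The left side of (\ref{pizzetti}) is real, so we may replace the resulting expression by its real part. This gives (\ref{identity}) with an operator of the form (\ref{Q}), whose coefficients are polynomials in the $a_k,\bar a_k$. Existence is proved.

As an illustration, take $m=1$, $l=0$ and $p=z_1+rw$. Iterating $\Delta\phi=2nD_x\phi$ gives $\Delta^j\phi=2^jn(n-1)\cdots(n-j+1)D_x^j\phi$, and (\ref{pizzetti}) becomes
$$
\frac1\pi\int_{|z-z_1|<r}\phi\,dA=\sum_{j=0}^n\binom nj\frac{r^{2j+2}}{2^j(j+1)!}\,D_x^j\phi(z_1).
$$
The cases $n=1,2$ give, after the use of (\ref{mixed}), the two examples in \cite[Section 8]{L}.

\section{Uniqueness and Order of the Source}

Taking $\phi=1$ in (\ref{identity}) shows that $\pi Q_0$ is the area of $\Omega$. The other coefficients are fixed by $d$ polynomial solutions.

By (\ref{shift}), the operator $T=E_{x,n}\cdots E_{x,1}E_{y,l}\cdots E_{y,1}$ takes harmonic functions to solutions of (\ref{L}). Multiplying out, we find for holomorphic $f$
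$$
Tf=i^l\psi\,f^{(n+l)}(u)+\sum_{j<n+l}b_j(x,y)f^{(j)}(u),
$$
where $b_j$ is a polynomial of degree at most $j$. Take $f=(u-z_1^m)^{k+n+l}$ with $1\le k\le d$. Since $z_1\ne0$, the polynomial $z^m-z_1^m$ has a simple zero at $z_1$. So a constant multiple of $Tf$ is a solution of the form
\begin{equation}
\phi_k=(z-z_1)^k\left(\psi+(z-z_1)R_k\right), \label{test}
\end{equation}
where $R_k$ is a polynomial in $z,\bar z$ of degree at most $N$ in $\bar z$.

At $z_1$, all the derivatives $\partial_{\bar z}^j\phi_k$ vanish, as do the $\partial_z^j\phi_k$ with $j<k$. Therefore (\ref{identity}) requires
\begin{equation}
\frac1\pi\int_\Omega\phi_k\,dA=k!\,\psi(z_1)\,Q_k+\sum_{j=k+1}^dQ_j\,\partial_z^j\phi_k(z_1). \label{triangular}
\end{equation}
As $\psi(z_1)\ne0$, these equations determine $Q_d,Q_{d-1},\dots,Q_1$ in turn. This proves uniqueness.

To find $Q_d$, note that $\phi_d(p)|p'|^2$ is a polynomial in $w,\bar w$ that is divisible by $w^d$ and has degree at most $d$ in $\bar w$. Of its monomials only $w^d\bar w^d$ contributes to the integral over $\mathbb D$, and $\int_{\mathbb D}|w|^{2d}dA=\pi/(d+1)$. The coefficient of $\bar z^N$ in $\psi$ is $i^l2^{-n-l}$, so the coefficient of $w^d\bar w^d$ is $i^l2^{-n-l}s\,a_1^{d+1}\bar a_s^{N+1}$. Now (\ref{triangular}) with $k=d$ gives
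$$
Q_d=\frac{i^l\,s\,a_1^{d+1}\,\bar a_s^{\,N+1}}{2^{n+l}\,(d+1)!\;\psi(z_1)} .
$$
Injectivity of $p$ implies $a_1\ne0$, so $Q_d\ne0$ when $a_s\ne0$. The proof of the Theorem is complete. $\square$

\section{Polynomial Hele-Shaw Flows}

The passage from quadrature identities to flows is standard, and we include it for completeness. Let $p_t$ be a $C^1$ family of polynomials of degree at most $s$, with $p_t(0)=z_1$. Suppose that each is injective near $\overline{\mathbb D}$, and that the closure of $\Omega_t=p_t(\mathbb D)$ avoids $\Sigma$. By the Theorem, the $Q_j(t)$ are $C^1$ functions. Define the pressure by the Dirichlet problem
$$
\nabla\cdot(\kappa\nabla P)=-\pi\Big(\dot Q_0+\sum_{j=1}^d(-1)^j\big(\dot Q_j\partial_z^j+\dot{\bar Q}_j\partial_{\bar z}^j\big)\Big)\delta_{z_1},\qquad P|_{\partial\Omega_t}=0 .
$$
We claim that the outward normal velocity $V$ of $\partial\Omega_t$ obeys Darcy's law, $V=-\kappa\,\partial_{\bf n}P$.

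Fix $t$, and let $\phi$ be the solution in $\Omega_t$ with given real-analytic boundary values $g$. A solution of an elliptic Dirichlet problem with analytic coefficients, boundary and data continues analytically across the boundary \cite{MN}. So (\ref{identity}) applies to this fixed $\phi$ at all nearby times. Differentiating it, and then using Green's formula, we get
$$
\oint_{\partial\Omega_t}Vg\,|dz|=\pi\,\frac{d\hat Q}{dt}[\phi](z_1)=-\oint_{\partial\Omega_t}\kappa\,(\partial_{\bf n}P)\,g\,|dz| .
$$
Analytic functions $g$ are dense among continuous ones, and the claim follows.

In particular, if the domain $\Omega$ of the Theorem avoids $\Sigma$, take $p_t(w)=p(tw)$ for $0<t<1$. The $Q_j(t)$ tend to zero with $t$, because of the factor $|p'|^2$ in (\ref{pizzetti}). Thus $\Omega$ is grown from an empty cell by a source at $z_1$ that combines a monopole, a dipole, and so on up to an $s(N+1)$-pole, with total fluxes $Q_j$.

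\section{Conclusion}

The quadrature identities of the dihedral media are the mean value property of polyharmonic functions, read through a polynomial map. The number $d=s(N+1)-1$ is the degree of $p^Np'$, and the fluxes are computed from (\ref{pizzetti}) and (\ref{mixed}) by differentiation alone. No relation among the coefficients of $p$ arises, so the family of polynomial domains has the same dimension as in a homogeneous medium.

\end{document}
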